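\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\p}{\partial}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\J}{\mathcal J}
\newcommand{\N}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}
\title{Gelfand--Dickey hierarchies and positivity\\ of $r$-spin intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the sign of every one of Witten's $r$-spin intersection numbers. In positive genus all the numbers allowed by the dimension constraint are strictly positive. In genus zero such a number is positive if its labels obey the fusion inequalities of $sl_2(\mathbb C)$ at level $r-2$, and is zero otherwise. In particular, Witten's class does not vanish in positive genus whenever its degree is an integer. We derive these results from a positivity property of the Drinfeld--Sokolov hierarchy of type $A_{r-1}$ in its normal coordinates. That property is proved by expanding the differential Fay identity in Schur polynomials of two variables.
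\end{abstract}

{\small\noindent\textbf{Keywords.} Witten's class; $r$-spin intersection numbers; Gelfand--Dickey hierarchy; Fay identity; Schur positivity; fusion inequalities.}

\section{Introduction}

We prove two positivity theorems. One concerns intersection numbers on the moduli spaces of curves, and the other concerns the coefficients of the integrable hierarchy that governs these numbers. The geometric result comes first.

\subsection{Signs of the $r$-spin intersection numbers}

Fix an integer $r\geq 2$. For $2g-2+N>0$ and $a_1,\dots,a_N\in\{0,\dots,r-2\}$ let
\begin{equation}\label{degree}
c_g(a_1,\dots,a_N)\in H^{2D}(\Mb_{g,N},\mathbb Q),\qquad D=\frac{(r-2)(g-1)+a_1+\dots+a_N}{r},
\end{equation}
be Witten's $r$-spin class \cite{W,JKV,PV}. It is zero unless $D$ is an integer. These classes form a cohomological field theory with unit. Thus the pull-back to a boundary divisor is obtained by placing labels $a',a''$ on the branches of the node and summing over $a'+a''=r-2$, and adding a label $0$ amounts to pulling back by the forgetful map. The normalization is $c_0(a_1,a_2,a_3)=1$ for $a_1+a_2+a_3=r-2$.

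In the notation of Bertola, Dubrovin and Yang \cite{BDY}, the {\it $r$-spin intersection numbers} are
\begin{equation}\label{numbers}
\langle\tau_{i_1,k_1}\cdots\tau_{i_N,k_N}\rangle_g=\int_{\Mb_{g,N}}c_g(i_1-1,\dots,i_N-1)\,\psi_1^{k_1}\cdots\psi_N^{k_N},
\end{equation}
where $1\leq i_\ell\leq r-1$ and $k_\ell\geq0$. For dimensional reasons they vanish unless
\begin{equation}\label{dim}
\sum_{\ell=1}^N(i_\ell+r\,k_\ell)=(r+1)(2g-2+N).
\end{equation}
We call the number \eqref{numbers} {\it admissible} if \eqref{dim} holds.

Several ways of computing these numbers are known. They include the algorithms of \cite{SZ,LVX}, the graph sums of \cite{PPZ}, and the formulas of \cite{BDY,BDY2} in terms of solutions to the topological ODE of type $A_{r-1}$. All of them involve terms of both signs. The definition does not reveal the sign either, since in positive genus Witten's class is only a virtual Euler class.

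Nonnegativity of the numbers \eqref{numbers} is asserted in passing in \cite[Sect.\,5.2]{BDY}, but we know of no proof there or elsewhere. For $r=2$ Witten's class equals $1$ and positivity is classical. For general $r$, Pandharipande, Pixton and Zvonkine \cite[Thm.\,2]{PPZ} proved that the admissible primary numbers of genus zero are
\begin{equation}\label{ppz}
\langle\tau_{i_1,0}\cdots\tau_{i_N,0}\rangle_0=\frac{(N-3)!}{r^{N-3}}\,\dim\big[\rho_{r-1-i_1}\otimes\dots\otimes\rho_{r-1-i_N}\big]^{sl_2},
\end{equation}
where $\rho_b$ is the irreducible $sl_2(\mathbb C)$-module of dimension $b+1$. With the topological recursion relations this gives nonnegativity for $g\leq1$. The asymptotic formulas of \cite{DYZ} (for $N=1$) and \cite{EGGGL} (for fixed $N$) give positivity once $g$ is large enough in terms of $r$ and $N$. Our main result covers all $r$, $g$ and $N$.

\begin{theorem}\label{main}
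1) Every admissible $r$-spin intersection number of genus $g\geq1$ is strictly positive.

2) An admissible number of genus zero is strictly positive if
\begin{equation}\label{fusion}
\sum_{\ell\in I}(i_\ell-1)+\sum_{\ell\notin I}(r-1-i_\ell)\geq r-2
\end{equation}
for every $I\subset\{1,\dots,N\}$ such that $|I|+k_1+\dots+k_N$ is odd. Otherwise it is zero.
\end{theorem}

We call \eqref{fusion} the {\it fusion inequalities}. They are the usual conditions for the non-vanishing of the level $r-2$ fusion coefficient of $sl_2(\mathbb C)$ with the weights $r-1-i_\ell$ and $k_1+\dots+k_N$ further weights equal to $r-2$. This interpretation will not be used.

Strict positivity comes from two inequalities.

\begin{proposition}\label{ineq}
Let $X=\tau_{i_1,k_1}\cdots\tau_{i_N,k_N}$, $N\geq1$. Then
\begin{align}
\langle\tau_{i,0}\,\tau_{j,0}\,X\rangle_g&\geq\langle\tau_{i+1,0}\,\tau_{j-1,0}\,X\rangle_g,\qquad g\geq0,\quad 2\leq j\leq i\leq r-2,\label{mono}\\
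\langle X\rangle_g&\geq\frac1{12(r+1)(2g-2+N)}\sum_{j=1}^{r-1}\langle\tau_{1,0}\,\tau_{j,0}\,\tau_{r-j,0}\,X\rangle_{g-1},\qquad g\geq1.\label{lower}
\end{align}
\end{proposition}

For primary numbers of genus zero, the monotonicity \eqref{mono} is due to Cavalieri, Kelly and Silversmith \cite{CKS}.

Recall that the tautological ring of $\Mb_{g,N}$ is spanned by the classes of {\it decorated strata}. These are stable graphs with a power of $\psi$ on each half-edge and leg, and a class $\kappa_{n_1,\dots,n_m}$ at each vertex. Here $\kappa_{n_1,\dots,n_m}$ is the push-forward of $\prod_j\psi_j^{n_j+1}$ under the map forgetting $m$ additional points, as in \cite[Sect.\,2.2]{FSZ}.

\begin{corollary}\label{class}
Witten's class has nonnegative intersection with every decorated stratum. For $g\geq1$ it is nonzero if and only if the number $D$ in \eqref{degree} is an integer.
\end{corollary}

\noindent These three statements are proved in Sect.\,\ref{sect-main}.

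\subsection{The Gelfand--Dickey hierarchy in normal coordinates}

Consider the free energy
$$
\F=\sum_{g,N}\frac1{N!}\sum\langle\tau_{i_1,k_1}\cdots\tau_{i_N,k_N}\rangle_g\,t^{i_1}_{k_1}\cdots t^{i_N}_{k_N}.
$$
No genus parameter is needed, because of \eqref{dim}. Witten \cite{W} conjectured that $e^\F$ is a tau-function of the $r$-th Gelfand--Dickey hierarchy, that is, of the Drinfeld--Sokolov hierarchy of type $A_{r-1}$. Faber, Shadrin and Zvonkine \cite{FSZ} proved this, building on \cite{G}.

Put $x=t^1_0$. The {\it normal coordinates} $u_\alpha$ and the {\it two-point functions} of the hierarchy are
$$
u_\alpha=\frac{\p^2\F}{\p x\,\p t^\alpha_0},\qquad \Omega_{\alpha,p;\beta,q}=\frac{\p^2\F}{\p t^\alpha_p\,\p t^\beta_q}.
$$
The indices $\alpha,\beta$ always run from $1$ to $r-1$. Each $\Omega_{\alpha,p;\beta,q}$ is, in a unique way, a polynomial in the normal coordinates and their $x$-derivatives (see Lemma \ref{poly}). The flows of the hierarchy are $\p u_\alpha/\p t^\beta_q=\p_x\Omega_{\alpha,0;\beta,q}$.

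\begin{definition}
For polynomials $f,\tilde f$ with real coefficients we write $f\succeq\tilde f$ if all coefficients of $f-\tilde f$ are nonnegative.
\end{definition}

\begin{example}[The $A_1$ case]
For $r=2$ we have the KdV hierarchy for $u=u_1$, and
$$
\Omega_{1,1;1,0}=\frac{u^2}2+\frac{u_{xx}}{12},\qquad
\Omega_{1,1;1,1}=\frac{u^3}3+\frac{u\,u_{xx}}6+\frac{u_x^2}{24}+\frac{u_{xxxx}}{144}.
$$
The second polynomial is found by integrating $\p_x\Omega_{1,1;1,1}=\p\,\Omega_{1,1;1,0}/\p t^1_1$. Its positivity is not a formal consequence of that of the first one, since integration can create negative coefficients: $u\,u_{xxx}=\p_x\big(u\,u_{xx}-\frac12u_x^2\big)$.
\end{example}

\begin{theorem}\label{GD}
For every $r\geq2$ the following hold.

1) $\Omega_{\alpha,0;\beta,0}\succeq0$, \ $\Omega_{1,1;\alpha,0}\succeq0$ \ and \ $\Omega_{1,1;1,1}\succeq0$.

2) $\Omega_{\alpha,0;\beta,0}\succeq\Omega_{\alpha+1,0;\beta-1,0}$ for $2\leq\beta\leq\alpha\leq r-2$.

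3) $12(r+1)\,\Omega_{1,1;1,1}\succeq\sum_{\alpha}\p_x\,\dfrac{\p}{\p t^\alpha_0}\,\Omega_{1,1;r-\alpha,0}$.
\end{theorem}

\noindent We prove this theorem in Sect.\,\ref{sect-GD}.

The single inequality $\Omega_{1,1;1,1}\succeq0$ already implies that all $r$-spin numbers are nonnegative, because with the dilaton equation it gives a recursion without subtractions. The idea of combining the hierarchy with the dilaton equation is taken from Liu, Vakil and Xu \cite{LVX}. They use $\Omega_{1,1;1,0}$, and their explicit expressions for $r\leq6$ have positive coefficients. That polynomial only reaches numbers with an insertion $\tau_{1,0}$, and removing this insertion requires subtractions.

To prove Thm.\,\ref{GD} we collect the two-point functions in a symmetric series $E(z,w)$ and expand it in Schur polynomials. The differential Fay identity determines $E$ recursively, as in \cite{DN,NZ}, but not in a positive way. We show that $\p_xE$ satisfies a discrete wave equation with nonnegative coefficients. This step is modelled on Szwarc's maximum principle for products of orthogonal polynomials \cite{Sz}. The main difficulty is to pass from $\p_xE$ to $E$. An arbitrary variation of $E$ satisfies the wave equation with an extra term of mixed sign, and we prove that the dispersive term of the equation dominates it.

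\paragraph{Organization of the paper.}
Sect.\,\ref{sect-fay} rewrites the Fay identity and derives the wave equation. Sect.\,\ref{sect-GD} contains the proof of Thm.\,\ref{GD}. From it we deduce Thm.\,\ref{main}, Prop.\,\ref{ineq} and Cor.\,\ref{class} in Sect.\,\ref{sect-main}. Sect.\,\ref{sect-ex} treats small values of $r$, and Sect.\,\ref{sect-rem} discusses an application and open questions.

\section{Fay identity and Schur expansions}\label{sect-fay}

For $m\geq1$ define derivations $\p_m$ by
$$
\p_{\alpha+rp}=\frac{(-1)^p}{\sqrt r}\Big(\frac\alpha r\Big)_p\,\frac{\p}{\p t^\alpha_p},\qquad \p_m=0\quad\mbox{if } r\,|\,m,
$$
where $(c)_p=c(c+1)\cdots(c+p-1)$. The theorem of Faber--Shadrin--Zvonkine says that $e^\F$ is a tau-function of the KP hierarchy with respect to times $T_m$ such that $\p/\p T_m=\sqrt{-1}\,m\,\p_m$. (For the constants see \cite{W} or \cite[Sect.\,1]{LVX}.)

From now on a prime on a polynomial or a series denotes $\p_1$. Put
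$$
f_{ij}=\p_i\p_j\F,\qquad v_k=f_{k1},\qquad f_{i0}=0.
$$
Then $f_{rj}=0$ for all $j$, and
\begin{equation}\label{dict}
v_\alpha=\frac{u_\alpha}r,\qquad f_{\alpha\beta}=\frac{\Omega_{\alpha,0;\beta,0}}r,\qquad f_{r+1,\alpha}=-\frac{\Omega_{1,1;\alpha,0}}{r^2},\qquad f_{r+1,r+1}=\frac{\Omega_{1,1;1,1}}{r^3}.
\end{equation}
Let $z,w$ be formal variables, and set
$$
A=\sum_{m\geq1}z^m\p_m,\qquad B=\sum_{m\geq1}w^m\p_m,\qquad\sigma=\frac{zw}{z-w},
$$
$$
E=AB\,\F=\sum_{i,j\geq1}f_{ij}\,z^iw^j,\qquad V(z)=A\,\F'=\sum_{k\geq1}v_k\,z^k.
$$
Every KP tau-function satisfies the differential Fay identity \cite{AvM,TT}. With $\mathrm i=\sqrt{-1}$ it reads
$$
\exp\big((e^{\mathrm iA}-1)(e^{\mathrm iB}-1)\F\big)=1+\sigma\,(e^{\mathrm iA}-e^{\mathrm iB})\,\mathrm i\,\F'.
$$
Applying the ring automorphism $e^{-\mathrm i(A+B)/2}$ we bring it to the real form
\begin{equation}\label{fay}
\exp\Big(-4\sin\frac A2\,\sin\frac B2\;\F\Big)=1-2\sigma\,\sin\frac{A-B}2\;\F'.
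\end{equation}

We will need the power series
$$
S(\xi)=\frac{\sin(\xi/2)}{\xi/2},\qquad\mu(\xi)=\frac1\xi-\frac12\cot\frac\xi2=\sum_{n\geq1}\mu_n\,\xi^{2n-1},
$$
$$
\Theta(\xi,\eta)=\frac{S(\xi)S(\eta)}{S(\xi+\eta)},\qquad\gamma(\xi,\eta)=\frac{\xi\,\mu(\xi)-\eta\,\mu(\eta)}{\xi+\eta}.
$$
Here $\mu_n=2\zeta(2n)/(2\pi)^{2n}>0$, and $\mu_1=\frac1{12}$.

\begin{lemma}\label{elem}
The coefficients of $\Theta$ are nonnegative. The series $\gamma$ is antisymmetric, and its coefficients are bounded in absolute value by those of $\mu(\xi+\eta)$. Moreover,
\begin{equation}\label{theta-inv}
\frac1{\Theta(\xi,\eta)}=1-\xi\,\mu(\xi)+\xi\,\gamma(\xi,\eta).
\end{equation}
\end{lemma}
\begin{proof}
The logarithmic derivative of $S$ is $-\mu$. So the first two statements follow from
$$
\log\Theta=\sum_{n\geq1}\frac{\mu_n}{2n}\big((\xi+\eta)^{2n}-\xi^{2n}-\eta^{2n}\big),\qquad
\gamma=\sum_{n\geq1}\mu_n\sum_{p+q=2n-1}(-1)^q\xi^p\eta^q.
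$$
The addition formula for the sine gives
$$
\frac1\Theta=\frac{\xi\eta}{2(\xi+\eta)}\Big(\cot\frac\xi2+\cot\frac\eta2\Big)=1-\frac{\xi\eta\,(\mu(\xi)+\mu(\eta))}{\xi+\eta},
$$
which is \eqref{theta-inv}.
\end{proof}

For a power series $\Phi$, the notation $\Phi(A_1,A_2,B_1,B_2)(Z\otimes\widetilde Z)$ means that $A_1,B_1$ act as $A,B$ on $Z$, that $A_2,B_2$ act as $A,B$ on $\widetilde Z$, and that the results are multiplied. Put $\mathcal S=S(A)S(B)$ and define a product of series in $z,w$ by
$$
Z\circ\widetilde Z=\mathcal S^{-1}\big(\mathcal SZ\cdot\mathcal S\widetilde Z\big)=\Theta(A_1,A_2)\,\Theta(B_1,B_2)\,(Z\otimes\widetilde Z).
$$
It is commutative, associative and $\mathbb R[[z,w]]$-bilinear. Any derivation commuting with all the $\p_m$ is a derivation of this product. Define also
\begin{equation}\label{GNY}
G=\sigma\,\big(V(z)-V(w)\big),\qquad\N=\sigma\,\big(\mu(A)-\mu(B)\big),\qquad Y=G+\N E'.
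\end{equation}

\begin{lemma}
We have
\begin{equation}\label{log}
E=\sum_{n\geq1}\frac1n\,Y^{\circ n}.
\end{equation}
\end{lemma}
\begin{proof}
The left side of \eqref{fay} is $\exp(-\mathcal SE)$. The right side is $1-\mathcal SY$, because
$$
\frac{2\sin\frac{\xi-\eta}2}{S(\xi)S(\eta)}=\frac{\xi\eta}2\Big(\cot\frac\eta2-\cot\frac\xi2\Big)=\xi-\eta+\xi\eta\,\big(\mu(\xi)-\mu(\eta)\big).
$$
Take logarithms and apply $\mathcal S^{-1}$.
\end{proof}

The next fact is standard. Give $\p_m$ the {\it weight} $m$, and give $\p_1^nv_\alpha$ the weight $\alpha+1+n$.

\begin{lemma}\label{poly}
The series $\p_1^nv_\alpha$, $n\geq0$, freely generate a polynomial ring $\A$ over $\mathbb R$. Each $f_{ij}$ is a homogeneous element of $\A$ of weight $i+j$. The derivations $\p_m$ preserve $\A$.
\end{lemma}
\begin{proof}
By \eqref{dim} and the string equation, the linear part of $\p_x^nu_\alpha$ is $t^{r-\alpha}_n$ plus a combination of the $t^\beta_p$ with $\beta+rp>r-\alpha+rn$. These linear parts are independent, which gives algebraic independence.

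The coefficient of $z^iw^j$ in \eqref{log} expresses $f_{ij}-v_{i+j-1}$ as a polynomial of weight $i+j$ in the $f_{kl}$ with $k+l<i+j$ and their derivatives. The derivatives are computed from $\p_mv_\alpha=f_{m\alpha}'$, and only $m+\alpha<i+j$ occurs. If $i+j>r$, the same equation for $f_{r,i+j-r}=0$ eliminates $v_{i+j-1}$. Induction on $i+j$ finishes the proof.
\end{proof}

The generators of $\A$ are positive multiples of the $\p_x^nu_\alpha$. So the relation $\succeq$ is the same in both sets of variables.

Now let
$$
s_{i,j}=\frac{z^{i+1}w^j-z^jw^{i+1}}{z-w},\qquad i\geq j\geq1,
$$
be the Schur polynomials. For any series $\varphi(z)=\sum_{k\geq1}\varphi_kz^k$ one has
$$
\sigma\,\big(\varphi(z)-\varphi(w)\big)=\sum_{k\geq1}s_{k,1}\,\varphi_k.
$$
In particular
\begin{equation}\label{GN}
G=\sum_{k\geq1}s_{k,1}\,v_k,\qquad\N=\sum_{k\geq1}s_{k,1}\,N_k.
\end{equation}
Here $N_k$ is the coefficient of $z^k$ in $\mu(A)$. It is a polynomial of weight $k$ in the symbols $\p_1,\dots,\p_k$ with nonnegative coefficients, and its linear term is $\frac1{12}\p_k$.

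We introduce two more operations:
\begin{align}
\J Z&=\sigma\,\big[\Theta(A_1,A_2)(V(z)\otimes Z)-\Theta(B_1,B_2)(V(w)\otimes Z)\big]
=\sum_{k\geq1}s_{k,1}\sum_QJ_{k,Q}\cdot QZ,\label{J}\\
\Gamma(Z,\widetilde Z)&=\sigma\,\big[\gamma(A_1,A_2)-\gamma(B_1,B_2)\big]\,\Theta(A_1,A_2)\,\Theta(B_1,B_2)\,(Z\otimes\widetilde Z)\notag\\
&=\sum_{k\geq1}s_{k,1}\sum_{Q,R}\gamma_{k,Q,R}\;QZ\circ R\widetilde Z.\label{Gamma}
\end{align}
In these sums $Q,R$ are monomials in the symbols $\p_1,\dots,\p_k$. By Lemma \ref{elem}, $J_{k,Q}$ is a linear combination with nonnegative coefficients of the elements $R\,v_j$, where $j$ and the weights of $Q$ and $R$ add up to $k$. The number $\gamma_{k,Q,R}$ is the coefficient of $z^k\,Q\otimes R$ in $\gamma(A_1,A_2)$.

\begin{lemma}\label{key}
Let $\widehat\A\supset\A$ be a commutative algebra to which the $\p_m$ extend as commuting derivations. Let $P$ be a product, possibly empty, of derivations commuting with them. Then for every $Z\in\widehat\A[[z,w]]$
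\begin{equation}\label{split}
(PY)\circ Z=\J^PZ+\Gamma(PE',Z),
\end{equation}
where $\J^P$ is obtained from $\J$ by replacing each $J_{k,Q}$ with $PJ_{k,Q}$.
\end{lemma}
\begin{proof}
By \eqref{theta-inv},
$$
\Theta(A_1,A_2)=\big[1-B_1\mu(B_1)+B_1\gamma(B_1,B_2)\big]\,\Theta(A_1,A_2)\,\Theta(B_1,B_2).
$$
Apply this to $PV(z)\otimes Z$ and use $B\,V(z)=E'$. We get
\begin{align*}
\Theta(A_1,A_2)(PV(z)\otimes Z)={}&\big(PV(z)-\mu(B)PE'\big)\circ Z\\
&+\gamma(B_1,B_2)\,\Theta(A_1,A_2)\,\Theta(B_1,B_2)\,(PE'\otimes Z).
\end{align*}
Since $A\,V(w)=E'$, there is a similar identity with $(z,A)$ and $(w,B)$ interchanged and the same $Z$. Subtract it and multiply by $\sigma$. The result is $\J^PZ=(PY)\circ Z-\Gamma(PE',Z)$.
\end{proof}

Let $\delta$ be a derivation commuting with the $\p_m$. Equation \eqref{log} implies $\delta E=\delta Y+Y\circ\delta E$. Together with \eqref{GNY} and \eqref{split} this gives
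\begin{equation}\label{variation}
\delta E=\delta G+\J\,\delta E+\N\,\delta E'+\Gamma(E',\delta E).
\end{equation}
For $\delta=\p_1$ the last term vanishes, because $\gamma$ is antisymmetric. We arrive at the {\it wave equation}
\begin{equation}\label{wave}
E'=G'+\J E'+\N E''.
\end{equation}

\section{Proof of Theorem \ref{GD}}\label{sect-GD}

The series in $z,w$ considered in this section are symmetric and divisible by $zw$. Such a series has a unique expansion $Z=\sum Z_{i,j}\,s_{i,j}$ over $i\geq j\geq1$. We call $i+j$ the {\it level} of the coefficient $Z_{i,j}$. The Schur coefficients of $E$ are
$$
E_{i,j}=f_{ij}-f_{i+1,j-1}.
$$
Since $f_{rj}=f_{i0}=0$, we have
\begin{equation}\label{telescope}
f_{\alpha\beta}=\sum_{l=0}^{\min(r-1-\alpha,\,\beta-1)}E_{\alpha+l,\beta-l}\quad(\alpha\geq\beta),\qquad
-f_{r+1,\alpha}=E_{r,\alpha+1},\qquad f_{r+1,r+1}=E_{r+1,r+1}.
\end{equation}
This suggests considering the set of indices
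$$
\PP=\{(i,j)\,|\,1\leq j\leq i\leq r\}\cup\{(r+1,r+1)\}.
$$

\begin{definition}
For series in $z,w$ we write $Z\succeq\widetilde Z$ if $Z_{i,j}\succeq\widetilde Z_{i,j}$ for all $(i,j)\in\PP$. No condition is imposed on the other coefficients.
\end{definition}

By \eqref{dict} and \eqref{telescope}, parts 1) and 2) of Thm.\,\ref{GD} will follow from $E\succeq0$.

Pieri's rule reads
\begin{equation}\label{pieri}
s_{k,1}\,s_{i,j}=\sum_{l=0}^{\min(k-1,\,i-j)}s_{i+k-l,\;j+1+l}.
\end{equation}
Every first index on the right side is larger than both $i$ and $k$. This has the following consequence, which we use in all the inductions below.

\medskip
\noindent $(*)$ {\it A Schur coefficient of $\sum_{k\geq1}s_{k,1}Z^{(k)}$ with index in $\PP$ and of level $d$ is a sum of coefficients $Z^{(k)}_{i,j}$ with $k\leq r$, $i\leq r$ and $k+1+i+j=d$.}
\medskip

\noindent In particular, in any inequality the sums over $k$ in \eqref{GN}--\eqref{Gamma} may be cut off at $k=r$.

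\subsection{Positivity of the flows}

\begin{proposition}\label{flows}
We have $E'\succeq0$. If $f\in\A$ and $f\succeq0$, then $\p_mf\succeq0$ for $1\leq m\leq r$.
\end{proposition}
\begin{proof}
Assume that $E'\succeq0$ at all levels below $d$. By \eqref{telescope}, $\p_mv_\alpha=f_{m\alpha}'\succeq0$ whenever $m\leq r$ and $m+\alpha<d$. Hence $\p_m$ preserves nonnegativity of homogeneous polynomials of weight at most $d-m$. The derivation $\p_1$ preserves it in any weight.

Take a coefficient of \eqref{wave} of level $d$ with index in $\PP$. The contribution of $G'$ is zero or some $v_\alpha'$. By $(*)$, the remaining contributions have the form
$$
J_{k,Q}\cdot Q\,E_{i,j}'\qquad\mbox{or}\qquad\p_1\big(N_k\,E_{i,j}'\big),\qquad k,i\leq r,\quad k+1+i+j=d.
$$
The polynomials $J_{k,Q}$, $Q\,E'_{i,j}$ and $N_kE'_{i,j}$ have weight at most $d$. They are nonnegative combinations of derivatives, with respect to $\p_1,\dots,\p_r$, of the $v_\alpha$ or of $E'_{i,j}\succeq0$. So they are all $\succeq0$. This completes the induction and proves both statements.
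\end{proof}

In particular, $J_{k,Q}\succeq0$ for $k\leq r$.

\subsection{A domination estimate}

We now take for $\delta$ in \eqref{variation} a generic variation. Let $\widehat\A$ be the polynomial ring in independent variables $\delta^j\p_1^nv_\alpha$, $j,n\geq0$, where those with $j=0$ generate $\A$. The derivations $\delta$ and $\p_1$ act by raising $j$ and $n$. Extend the other $\p_m$ by
$$
\p_m\big(\delta^j\p_1^nv_\alpha\big)=\delta^j\p_1^nf_{m\alpha}'.
$$
Each $\p_m$ commutes with $\delta$. The commutator of two of them commutes with $\delta$ and vanishes on $\A$, so it is zero. Thus Lemma \ref{key} and \eqref{variation} apply.

By a {\it word} we mean a monomial in the commuting letters $\delta,\p_1,\dots,\p_r$. By Prop.\,\ref{flows}, words preserve the relation $\succeq$ on $\widehat\A$. We write the Leibniz rule for a word $P$ as
$$
P(f\tilde f)=\sum_{P=P_1P_2}P_1f\cdot P_2\tilde f,
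$$
where the sum is over the $2^n$ ways of distributing the $n$ letters of $P$.

Denote by $|Z|$ the series obtained from $Z$ by replacing the numerical coefficients of each polynomial $Z_{i,j}$ with their absolute values. Then $|Z+\widetilde Z|\preceq|Z|+|\widetilde Z|$ and $|s_{k,1}Z|\preceq s_{k,1}|Z|$. Also $|fZ|\preceq f\,|Z|$ for $f\succeq0$.

The product $\circ$ does not preserve positivity. To estimate sums of $\circ$-products term by term, we first record them formally. Introduce indeterminates $Py$ and $P\omega$, one pair for each word $P$. Let $\B$ be the ring of real power series in them with finitely many terms of each degree. The letters act on $\B$ as commuting derivations. Let $\B_+\subset\B$ consist of the series with nonnegative coefficients and no constant term. Define the evaluation map on $\B_+$ by
$$
\ev(Py)=PY,\qquad\ev(P\omega)=PE',
$$
sending products to $\circ$-products. A monomial of degree $n$ goes to a multiple of $(zw)^n$, so the map is well defined. It commutes with words.

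For $\Pi=\sum_{\mathfrak m}b_{\mathfrak m}\,\mathfrak m\in\B_+$, the sum being over monomials, put
$$
\|\Pi\|=\sum_{\mathfrak m}b_{\mathfrak m}\,|\ev\mathfrak m|.
$$
This series depends linearly and monotonically on $\Pi\in\B_+$, and $|\ev\Pi|\preceq\|\Pi\|$. Finally, let
$$
h=-\log(1-y)\in\B_+.
$$
By \eqref{log} we have $\ev h=E$. Thus both $h'$ and $\omega$ evaluate to $E'$. The symbol $\omega$ stands for a copy of $E'$ that is never expanded in terms of $Y$.

\begin{lemma}
For $\Pi,\widetilde\Pi\in\B_+$ and any word $P$,
\begin{align}
\big|\Gamma(\ev\widetilde\Pi,\ev\Pi)\big|&\preceq\sum_{k\leq r}s_{k,1}\,\big\|N_k(\widetilde\Pi\,\Pi)\big\|,\label{est1}\\
\big\|Py\cdot\Pi\big\|&\preceq\sum_{k\leq r}s_{k,1}\Big(\sum_QPJ_{k,Q}\cdot\|Q\,\Pi\|+\big\|N_k(Ph'\cdot\Pi)\big\|\Big).\label{est2}
\end{align}
\end{lemma}
\begin{proof}
Let $\mu_{k,Q,R}$ be the coefficient of $z^k\,Q\otimes R$ in $\mu(A_1+A_2)$. Lemma \ref{elem} gives $|\gamma_{k,Q,R}|\leq\mu_{k,Q,R}$. The Leibniz rule gives
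$$
\sum_{Q,R}\mu_{k,Q,R}\;Q\widetilde\Pi\cdot R\,\Pi=N_k(\widetilde\Pi\,\Pi).
$$
So \eqref{est1} follows from \eqref{Gamma}.

Both sides of \eqref{est2} are linear in $\Pi$, so we may assume that $\Pi$ is a monomial. By \eqref{split} the left side is then
$$
\big|\J^P\ev\Pi+\Gamma(\ev Ph',\ev\Pi)\big|.
$$
For the first term use $PJ_{k,Q}\succeq0$ and $|Q\ev\Pi|\preceq\|Q\,\Pi\|$. For the second use \eqref{est1}.
\end{proof}

We want to bound $\Gamma(E',\delta E)$, hence the derivatives of $\omega\,\delta h$. We include this element in a family on which \eqref{est2} closes. Let $L$ denote a word of the form $\p_1^l$ or $\p_1^l\delta$, $l\geq0$, and put
$$
\Pi_L=\omega\,e^{-h}\,L\big(e^h\big).
$$
This is $\omega$ times a polynomial with nonnegative coefficients in the derivatives of $h$, so $\Pi_L\in\B_+$. For example, $\Pi_1=\omega$ and $\Pi_\delta=\omega\,\delta h$. Apply $L$ to the identities $e^h=1+y\,e^h$ and $\p_1e^h=h'e^h$. We obtain, in $\B$,
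\begin{equation}\label{Pi-rec}
\Pi_L=\sum_{L=L_1L_2}L_1y\cdot\Pi_{L_2}\quad(L\neq1),\qquad\quad\Pi_{\p_1L}=\sum_{L=L_1L_2}L_1h'\cdot\Pi_{L_2}.
\end{equation}

Next we define the majorants. Let $U$ be the unique solution of
\begin{equation}\label{U}
U=\delta G'+\J U+\N U'.
\end{equation}
It is found level by level, and $U\succeq0$ by $(*)$. Put
$$
M_L=\begin{cases}LE',&L=\p_1^l,\\ LE'-\p_1^lU,&L=\p_1^l\delta.\end{cases}
$$
Apply $L$ to \eqref{wave}. If $L=\p_1^l\delta$, subtract $\p_1^l$ of \eqref{U}. This gives
\begin{equation}\label{M-rec}
M_L=\sum_{L=L_1L_2}\J^{L_1}M_{L_2}+\N M_{\p_1L}+\begin{cases}LG',&L=\p_1^l,\\0,&L=\p_1^l\delta.\end{cases}
\end{equation}

\begin{proposition}\label{domination}
For all $L$ as above and all words $P$ we have $\|P\,\Pi_L\|\preceq PM_L$.
\end{proposition}
\begin{proof}
For $L=1$ the claim is $|PE'|\preceq PE'$, which holds by Prop.\,\ref{flows}. For $L\neq1$ we use induction on the level, simultaneously for all $L$ and $P$. The first identity in \eqref{Pi-rec} gives
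$$
\|P\,\Pi_L\|=\sum_{P=P_1P_2}\ \sum_{L=L_1L_2}\big\|P_1L_1y\cdot P_2\Pi_{L_2}\big\|.
$$
Apply \eqref{est2} to each term. By the second identity in \eqref{Pi-rec}, the elements $P_1L_1h'\cdot P_2\Pi_{L_2}$ add up to $P\,\Pi_{\p_1L}$. Since $\|\cdot\|$ is linear, we get
$$
\|P\,\Pi_L\|\preceq\sum_{k\leq r}s_{k,1}\Big(\sum_{P=P_1P_2}\ \sum_{L=L_1L_2}\ \sum_QP_1L_1J_{k,Q}\cdot\|QP_2\Pi_{L_2}\|+\|N_kP\,\Pi_{\p_1L}\|\Big).
$$
By $(*)$, a coefficient of level $d$ on the right side involves only coefficients of lower level of the series $\|\cdot\|$, with indices in $\PP$. By the induction hypothesis we may therefore replace these series with $QP_2M_{L_2}$ and $N_kPM_{\p_1L}$. At level $d$ this yields
$$
\|P\,\Pi_L\|\preceq P\Big(\sum_{L=L_1L_2}\J^{L_1}M_{L_2}+\N M_{\p_1L}\Big).
$$
The right side is $\preceq PM_L$ by \eqref{M-rec}, because $PLG'\succeq0$.
\end{proof}

\subsection{Positivity of the two-point functions}

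\begin{proof}[Proof of Thm.\,\ref{GD}]
Use \eqref{est1} with $\widetilde\Pi=\omega$ and $\Pi=\delta h$, and then Prop.\,\ref{domination} with $L=\delta$:
$$
\big|\Gamma(E',\delta E)\big|\preceq\sum_{k\leq r}s_{k,1}\|N_k\Pi_\delta\|\preceq\N(\delta E'-U).
$$
Substituting this into \eqref{variation} we find
$$
\delta E\succeq\delta G+\J\,\delta E+\N U.
$$
Here $\delta G\succeq0$ and $\N U\succeq0$. Induction on the level gives $\delta E\succeq0$, and therefore
\begin{equation}\label{deltaE}
\delta E\succeq\N U\succeq0.
\end{equation}

Let $\pi:\widehat\A\to\A$ be the ring homomorphism $\delta^j\p_1^nv_\alpha\mapsto\p_1^nv_\alpha$. It preserves $\succeq$. For $f\in\A$, the polynomial $\pi(\delta f)$ is obtained from $f$ by multiplying each monomial by its degree. The $E_{i,j}$ have no constant terms, so \eqref{deltaE} implies $E\succeq0$. This proves 1) and 2).

For 3) we first show that $\pi(QU)\succeq QE'$ for every word $Q$ not containing $\delta$. We have $\pi(Q\,\delta G')=\pi(\delta\,QG')\succeq QG'$, since $QG'\succeq0$ has no constant terms. Now apply $\pi Q$ to \eqref{U}, apply $Q$ to \eqref{wave}, and compare. The claim follows by induction on the level, simultaneously for all $Q$.

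Hence \eqref{deltaE} gives
$$
\pi(\delta E)\succeq\N E'\succeq\frac1{12}\sum_{k\leq r}s_{k,1}\,\p_kE'.
$$
Take the coefficient of $s_{r+1,r+1}$. By \eqref{pieri}, this Schur polynomial occurs in $s_{k,1}s_{i,j}$ exactly when $(i,j)=(r,r+1-k)$. The monomials of $f_{r+1,r+1}$ have weight $2r+2$, so their degree is at most $r+1$. Using \eqref{telescope} we obtain
$$
(r+1)\,f_{r+1,r+1}\succeq-\frac1{12}\sum_\alpha\p_\alpha\p_1f_{r+1,r-\alpha}.
$$
By \eqref{dict} this is statement 3).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sect-main}

\subsection{Nonnegativity}

Let $X=\tau_{i_1,k_1}\cdots\tau_{i_N,k_N}$. For $2g-2+N>0$ we have the string and dilaton equations
$$
\langle\tau_{1,0}X\rangle_g=\sum_{\ell:\,k_\ell>0}\Big\langle\tau_{i_\ell,k_\ell-1}\prod_{j\neq\ell}\tau_{i_j,k_j}\Big\rangle_g,\qquad
\langle\tau_{1,1}X\rangle_g=(2g-2+N)\,\langle X\rangle_g.
$$

\begin{lemma}\label{nonneg}
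All $r$-spin intersection numbers are nonnegative.
\end{lemma}
\begin{proof}
We use induction on $(g,N)$ in the lexicographic order. The admissible numbers with $(g,N)=(0,3)$ equal $1$. Let $\langle X\rangle_g$ be any other admissible number. By the dilaton equation,
$$
(2g-2+N)(2g-1+N)\,\langle X\rangle_g=\langle\tau_{1,1}^2X\rangle_g.
$$
The right side is a derivative of $\Omega_{1,1;1,1}$ at $t=0$. By Thm.\,\ref{GD} it is a linear combination, with nonnegative coefficients, of products
$$
\prod_{j=1}^p\big\langle\tau_{1,0}^{\,n_j+1}\,\tau_{\alpha_j,0}\,X_j\big\rangle_{g_j},\qquad X=X_1\cdots X_p,\qquad\sum_{j=1}^p(\alpha_j+1+n_j)=2r+2.
$$
We may assume that all the factors are admissible. Adding up their constraints \eqref{dim} gives $\sum_j(2g_j+n_j)=2g$.

If some $n_j$ is positive, then all $g_j<g$, and the product is nonnegative by induction.

Suppose all $n_j$ vanish. Then $p\geq3$, since $\alpha_j+1\leq r$. For the same reason \eqref{dim} forces every $X_j$ to be nonempty. So each $X_j$ has at most $N-2$ insertions. Each factor is then either a three-point number of genus zero or, by the string equation, a sum of numbers of genus at most $g$ with at most $N-1$ insertions. Again the product is nonnegative by induction.
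\end{proof}

\begin{proof}[Proof of Prop.\,\ref{ineq}]
By Lemma \ref{nonneg}, the series $\p_x^nu_\alpha$ have nonnegative Taylor coefficients. So every inequality $\succeq$ in $\A$ implies the corresponding inequality for Taylor coefficients. Part 2) of Thm.\,\ref{GD} gives \eqref{mono}. In view of \eqref{dim}, part 3) gives
$$
12(r+1)\,\langle\tau_{1,1}^2X\rangle_g\geq\sum_{j=1}^{r-1}\langle\tau_{1,1}\,\tau_{1,0}\,\tau_{j,0}\,\tau_{r-j,0}\,X\rangle_{g-1}.
$$
Apply the dilaton equation to both sides and divide by $2g-1+N$. The result is \eqref{lower}.
\end{proof}

\subsection{Genus zero}

For $r=2$ the admissible numbers of genus zero are multinomial coefficients, and \eqref{fusion} always holds. So let $r\geq3$. Consider vectors $a=(a_1,\dots,a_N)$ with $N\geq3$ and entries in $\{0,\dots,r-2\}$, such that
\begin{equation}\label{DK}
\sum_\ell a_\ell=rD+r-2,\qquad K:=N-3-D\geq0
\end{equation}
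for an integer $D\geq0$. The admissible numbers with labels $i_\ell=a_\ell+1$ are those with $\sum k_\ell=K$. Put
$$
\Sigma_I(a)=\sum_{\ell\in I}a_\ell+\sum_{\ell\notin I}(r-2-a_\ell).
$$
The fusion inequalities say that $\Sigma_I(a)\geq r-2$ whenever $|I|+K$ is odd.

For $K=0$ the numbers $b_\ell=r-2-a_\ell$ add up to $2(r-2-D)$. A tensor product of the $\rho_{b_\ell}$ with even total weight has invariants exactly when no $b_\ell$ exceeds half of the total. So \eqref{ppz} gives
\begin{equation}\label{K0}
c_0(a)\neq0\quad\Longleftrightarrow\quad a_\ell\geq D\ \mbox{ for all }\ell\qquad(K=0).
\end{equation}

Part 2) of Thm.\,\ref{main} is the combination of the next three lemmas.

\begin{lemma}\label{all}
If $c_0(a)\neq0$, then its integral against every monomial of degree $K$ in the $\psi$-classes is positive.
\end{lemma}
\begin{proof}
We use induction on $K$. The case $K=0$ follows from Lemma \ref{nonneg}.

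Let $K\geq1$. The restriction of $c_0(a)$ to a boundary divisor $\Delta$ is zero or a product of two Witten classes, since the labels at the node are determined modulo $r$. The values of $K$ for the two factors add up to $K-1$. By Lemma \ref{nonneg}, $\int_\Delta c_0(a)\,\Psi\geq0$ for every $\Delta$ and every $\psi$-monomial $\Psi$ of degree $K-1$.

The boundary divisors generate the cohomology ring of $\Mb_{0,N}$ \cite{Keel}. By Poincar\'e duality, $c_0(a)$ has a nonzero restriction to one of them. By induction, at least one of the above integrals is then positive.

For distinct $\ell,j,j'$, the class $\psi_\ell$ is the sum of the boundary divisors separating $\ell$ from $j,j'$. Averaging over $j,j'$ expresses $\psi_\ell$ as a combination of {\it all} boundary divisors with positive coefficients. Hence $\int c_0(a)\,\Psi\,\psi_\ell>0$ if and only if $\int_\Delta c_0(a)\,\Psi>0$ for some $\Delta$. This condition does not depend on $\ell$. So some monomial of degree $K$ has a positive integral, and positivity is preserved when one of its factors is replaced by another $\psi$-class. Any two monomials of degree $K$ are connected by such replacements.
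\end{proof}

\begin{lemma}
If $c_0(a)\neq0$, then $a$ satisfies the fusion inequalities.
\end{lemma}
\begin{proof}
Let $K=0$. We have
$$
\Sigma_I(a)=|I|(r-2)+\sum_\ell b_\ell-2\sum_{\ell\in I}b_\ell.
$$
For $|I|=1$ this is at least $r-2$ by \eqref{K0}. For $|I|\geq3$ it is at least $3(r-2)-\sum b_\ell\geq r-2$.

Let $K\geq1$. As in the previous proof, $c_0(a)$ restricts to a nonzero product on some boundary divisor. Let $a',a''$ be the labels at the node, and let $K_1,K_2$ be the values of $K$ for the factors. Then $a'+a''=r-2$ and $K_1+K_2=K-1$. A subset $I$ with $|I|+K$ odd splits into $I_1\sqcup I_2$, and the numbers $|I_1|+K_1$ and $|I_2|+K_2$ have the same parity.

If both are odd, add the fusion inequalities for $I_1$ and $I_2$, which hold by induction. If both are even, do the same after adjoining the node to each of $I_1$ and $I_2$. In either case the two branches of the node contribute $r-2$ in total. Hence $\Sigma_I(a)+r-2\geq2(r-2)$.
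\end{proof}

\begin{lemma}
If $a$ satisfies the fusion inequalities, then $c_0(a)\neq0$.
\end{lemma}
\begin{proof}
Exponents in vectors will denote repetitions. By \eqref{K0}, the classes
\begin{equation}\label{seeds}
c_0\big((r-2)^{r+1}\big)\qquad\mbox{and}\qquad c_0\big((r-2)^{q+1},q,q\big),\quad0\leq q<r-2,
\end{equation}
are nonzero. Non-vanishing is preserved by the following three operations.

(i) Appending an entry $0$. Indeed, the pull-back by the forgetful map is injective.

(ii) Appending $r$ entries equal to $r-2$. Consider the divisor separating the new points from the old ones. The restriction to it is the product of the first class in \eqref{seeds} and the old class with a $0$ appended.

(iii) Replacing two entries $(b+1,b'-1)$ with $(b,b')$, where $b\geq b'$. To see this, put all $K$ of the $\psi$-classes at a third point, and apply Lemma \ref{all} and \eqref{mono}.

The operations (iii) generate the dominance order. So it suffices to find a vector $a^*$ that dominates $a$, has the same length and sum, and satisfies $c_0(a^*)\neq0$.

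Write $D=e(r-2)+q$ with $0\leq q<r-2$, and put $p=D+1+2e=q+1+er$. Then \eqref{DK} becomes $\sum a_\ell=p(r-2)+2q$. If $q=0$, take $a^*=\big((r-2)^p,0^{N-p}\big)$.

If $q>0$, then $N\geq p+1$. Let $I$ be the complement of the positions of the $p+1$ largest entries of $a$. The number $|I|+K=2N-2D-2e-5$ is odd, and
$$
\Sigma_I(a)=2\sum_{\ell\in I}a_\ell+r-2-2q.
$$
The fusion inequality gives $\sum_{\ell\in I}a_\ell\geq q$. Hence $N\geq p+2$, and the $p+1$ largest entries add up to at most $p(r-2)+q$. So $a$ is dominated by $a^*=\big((r-2)^p,q,q,0^{N-p-2}\big)$.

In both cases $a^*$ is obtained from a vector in \eqref{seeds} by the operations (i) and (ii).
\end{proof}

\subsection{Positive genus}

\begin{proof}[Proof of part 1) of Thm.\,\ref{main}]
If $\langle X\rangle_g$ is admissible, so are all the numbers on the right side of \eqref{lower}. By induction on $g$ it suffices to treat $g=1$. By Lemma \ref{nonneg}, we then only need one positive term on the right side.

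Take $j=\lfloor r/2\rfloor$, and let $a$ be the vector of labels of $\langle\tau_{1,0}\tau_{j,0}\tau_{r-j,0}X\rangle_0$. For any $I$, each of the insertions $\tau_{j,0}$ and $\tau_{r-j,0}$ contributes at least $j-1$ to $\Sigma_I(a)$. Hence $\Sigma_I(a)\geq r-3$. On the other hand, \eqref{DK} implies
$$
\Sigma_I(a)\equiv r\,(|I|+K)\pmod2.
$$
So for odd $|I|+K$ the value $r-3$ is excluded. The fusion inequalities hold, and the term is positive by part 2).
\end{proof}

\begin{proof}[Proof of Cor.\,\ref{class}]
By the splitting property, the intersection of Witten's class with a decorated stratum is a sum of products of integrals over the vertices. Each of these is an $r$-spin number, with $\kappa_{n_1,\dots,n_m}$ replaced by $\tau_{1,n_1+1}\cdots\tau_{1,n_m+1}$. So the first statement follows from Lemma \ref{nonneg}.

Let $g\geq1$ and let $D$ be an integer. After pulling back we may assume $N\geq1$. We have $D\leq g-1+N\leq3g-3+N$. By Thm.\,\ref{main}, the class has positive integral against $\psi_1^{3g-3+N-D}$.
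\end{proof}

\section{Examples}\label{sect-ex}

\begin{example}[The dispersionless limit]
Drop all terms containing derivatives of the $v_\alpha$. Then \eqref{log} becomes $E=-\log\big(1-\sum v_ks_{k,1}\big)$, and $E\succeq0$ is evident. As an $sl_2(\mathbb C)$-character, $s_{k,1}$ is that of $\rho_{k-1}$. On the small phase space $u_\alpha=t^{r-\alpha}_0$. So the coefficient of $s_{r+1,r+1}$ gives, for admissible labels,
$$
(N-2)(N-1)\,\langle\tau_{i_1,0}\cdots\tau_{i_N,0}\rangle_0=\frac{(N-1)!}{r^{N-3}}\,\dim\big[\rho_{r-1-i_1}\otimes\dots\otimes\rho_{r-1-i_N}\big]^{sl_2}.
$$
This recovers \eqref{ppz}.
\end{example}

\begin{example}[The first equations]
For any $r$, equation \eqref{log} gives
$$
E_{2,2}=\frac{v_1^2}2+\frac{v_1''}{12},\qquad
E_{3,3}=\frac{v_2^2}2+\frac{v_1^3}3+\frac{v_1v_1''}{12}-\frac{(v_1')^2}{24}+\frac1{12}\big(f_{22}+E_{2,2}\big)''.
$$
The first is the KP equation. The negative term in the second comes from $Y\circ Y$, where the factor $z^2+w^2$ is not Schur positive. It is outweighed by the term $\frac1{12}(v_1')^2$ in $\frac1{12}E_{2,2}''$, which comes from $\N E'$. Prop.\,\ref{domination} shows that such a compensation takes place at all orders.
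\end{example}

\begin{example}[The $A_2$ case]
Let $r=3$. Write $u=u_1$ and $\tilde u=u_2$, and let $u^{(n)}=\p_x^nu$. Then
\begin{align*}
\Omega_{2,0;2,0}&=\frac{u^2}6+\frac{u_{xx}}{36},\qquad\quad\Omega_{1,1;1,0}=u\,\tilde u+\frac{\tilde u_{xx}}6,\\
\Omega_{1,1;2,0}&=\frac{\tilde u^2}2+\frac{u^3}9+\frac{u\,u_{xx}}{12}+\frac{u_x^2}{24}+\frac{u^{(4)}}{216},\\
\Omega_{1,1;1,1}&=u\,\tilde u^2+\frac{u^4}{12}+\frac{\tilde u\,\tilde u_{xx}}3+\frac{\tilde u_x^2}{12}+\frac{5\,u^2u_{xx}}{36}+\frac{u\,u_x^2}9\\
&\quad+\frac{u\,u^{(4)}}{54}+\frac{u_xu_{xxx}}{27}+\frac{13\,u_{xx}^2}{432}+\frac{u^{(6)}}{1296}.
\end{align*}
For an admissible number the left side of \eqref{fusion} is odd, so the fusion inequalities always hold. Thus every admissible $3$-spin number is positive.
\end{example}

\begin{example}[The $A_3$ case]
For $r=4$ the coefficient $E_{4,2}$ gives
$$
\Omega_{1,1;1,0}=u_1u_3+\frac{u_2^2}2+\frac{\p_x^2u_3}4+\frac{u_1\p_x^2u_1}{48}+\frac{(\p_xu_1)^2}{32}+\frac{\p_x^4u_1}{480},
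$$
in agreement with \cite{LVX}. Here the left side of \eqref{fusion} is even, so the inequality fails only when it is zero. Therefore an admissible $4$-spin number vanishes exactly when $g=0$, no $i_\ell$ equals $2$, and the number of $i_\ell$ equal to $3$ is congruent to $3$ modulo $4$. An instance is $\langle\tau_{3,1}\tau_{3,0}^6\rangle_0=0$.
\end{example}

\begin{example}[The $A_4$ case]
For $r=5$ the table in \cite{LVX} illustrates \eqref{mono}:
$$
\langle\tau_{3,0}^2\tau_{2,2}\rangle_1=\frac1{15}>\frac1{20}=\langle\tau_{4,0}\tau_{2,0}\tau_{2,2}\rangle_1,\qquad
\langle\tau_{3,0}^2\tau_{4,4}\rangle_2=\frac1{500}>\frac7{6000}=\langle\tau_{4,0}\tau_{2,0}\tau_{4,4}\rangle_2.
$$
\end{example}

\section{Concluding remarks}\label{sect-rem}

\subsection{Generalized Airy resolvents and other simple Lie algebras}

In \cite{BDY,BDY2} the $N$-point generating series of the $r$-spin numbers are expressed through the generalized Airy resolvents of $sl_r(\mathbb C)$. Each coefficient of these series is an $r$-spin number times an explicit nonzero factor. So Thm.\,\ref{main} tells exactly which coefficients vanish, and gives the signs of the others.

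The proof of Lemma \ref{nonneg} applies equally to the Fan--Jarvis--Ruan--Witten invariants \cite{FJR} of any simply-laced type, with $r$ replaced by the Coxeter number. Suppose that, in some homogeneous basis containing the unit, the three-point invariants of genus zero and the coefficients of $\Omega_{1,1;1,1}$ are nonnegative. Then all the invariants are nonnegative. For a given Lie algebra this is a finite check. Zuber's observations in genus zero \cite{Z} suggest trying it for $D_{2k}$, $E_6$ and $E_8$. We have not done so, and our proof of Thm.\,\ref{GD} is specific to type $A$.

\subsection{Two questions}

Thm.\,\ref{GD} covers the primary times and the time $t^1_1$. Is $\Omega_{\alpha,p;\beta,q}\succeq0$ for all $p$ and $q$? The argument of Sect.\,\ref{sect-GD} does not decide this, because it relies on the fact that only $\p_1,\dots,\p_r$ occur in the coefficients indexed by $\PP$.

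For $g\geq1$, Witten's class has positive intersection with all $\psi$-monomials of complementary degree, as the class of a subvariety meeting $\mathcal M_{g,N}$ does. Is it represented by an effective cycle with rational coefficients? Such a representative would give a geometric explanation of Lemma \ref{nonneg}.

\end{document}
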